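\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bF}{\mathbf F}
\newcommand{\cH}{\mathcal H}
\allowdisplaybreaks

\title{Standing waves and the long-window spectrum of\\ delay-coordinate kernels for chaotic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The leading eigenvalues and eigenfunctions of Markov-normalized Gaussian kernels on delay-coordinate space are determined for chaotic systems as the number of delays $T$ tends to infinity. No spectral gap is assumed for the kernel operator. At fixed bandwidth, for the Lorenz 63 system and a generic smooth observable, the eigenfunctions are shown to be sine-tapered Fourier sums at the highest peak of the power spectrum. They yield approximate Koopman eigenfunctions with coherence time of exact order $T$ and an explicit, universal autocorrelation envelope. When the squared bandwidth is proportional to $1/T$, the problem remains nonlinear in the limit. For every ergodic system with a generating observable, a bistochastic normalization then gives an injective infinite-delay limit that commutes with the Koopman operator. For Axiom A diffeomorphisms, at every value of the scaled bandwidth, the top of the spectrum of this limit consists of isolated analytic bands. Unless the highest band is flat, the leading eigenfunctions are again standing waves, coherent for times of order $T$.
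\end{abstract}

\section{Introduction}

\subsection{Background}

A common way to extract patterns from a time series is to stack $T$ consecutive observations into a delay vector, evaluate a Gaussian kernel on pairs of such vectors, and compute the leading eigenfunctions of an associated Markov operator. This is the core of nonlinear Laplacian spectral analysis (NLSA) \cite{GM} and of diffusion-mapped delay coordinates \cite{BCGS}, which combine singular spectrum analysis (SSA) \cite{VG} with diffusion maps \cite{CL}. The eigenfunctions are often seen to oscillate at a definite frequency. For systems with point spectrum the reason is known. Das and Giannakis \cite{DG} proved that, at fixed bandwidth, the kernel operators converge as $T\to\infty$ to a compact operator commuting with the Koopman operator. For a mixing system that limit has rank one and carries no information.

Giannakis \cite{G} took up the mixing case. He showed that a pair of kernel eigenfunctions with nearly equal eigenvalues $\lambda_T$, separated from the remaining spectrum by a gap $\gamma_T$, forms an approximate Koopman eigenfunction when $\eta_T=\gamma_T\lambda_TT$ is large. He also found such a pair numerically for the Lorenz 63 (L63) system. The theorem is conditional on spectral quantities that were only measured, and it does not predict which frequency appears. Other methods for continuous spectra \cite{DGS,CT} build the Koopman operator into the eigenvalue problem, and so do not describe the eigenfunctions of the kernel itself.

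\subsection{Motivation and contributions of this work}

The question left open is what these methods compute for a chaotic system. We answer it in two regimes of the bandwidth $\sigma$.

At fixed $\sigma$, Theorem~\ref{thmFixed} gives the leading eigenvalues on the scale of their spacing, together with the eigenfunctions, their frequency and their autocorrelation function. It applies to L63 with a generic observable. It turns out that $\eta_T\asymp T^{-3}$, so the criterion of \cite{G} fails for long windows, although coherence holds and its time scale grows linearly in $T$.

The second regime is $\sigma^2\propto1/T$. Here the eigenvalues stay bounded away from zero, and the collapse to rank one does not occur. Theorem~\ref{thmLimit} constructs the infinite-delay limit for an arbitrary ergodic system and relates it to entropy. Theorem~\ref{thmBands} describes its leading spectrum, and that of the finite windows, for uniformly hyperbolic maps. That description requires no small parameter.

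Several ingredients have precedents. Oscillatory pairs are familiar in SSA \cite{VG}, where the operator is a Toeplitz matrix. The asymptotics of extreme Toeplitz eigenvalues go back to \cite{KMS,Pa}, and eigenvectors for scalar symbols with several maxima are treated in \cite{Toe}. Lemma~\ref{lemBox} is an operator-valued, perturbation-stable form of such results. Leading-order linearization of kernels in high dimension is due, in a random matrix setting, to El Karoui \cite{EK}. Linearization alone cannot give Theorem~\ref{thmFixed}(ii), because its error is much larger than the eigenvalue spacing. The Markov chain of the second regime is known in sampling theory as the proximal sampler \cite{LST}, and its spectral gap was related to the Poincar\'e inequality in \cite{KO}. Our bound on the essential spectrum combines the idea of the HVZ theorem \cite{RS} with tensorization of maximal correlation \cite{Wi}. Isolated bands for stochastic lattice dynamics were found perturbatively by Minlos \cite{Mi}. Recovery of zero-entropy signals from noise originates with Furstenberg \cite{Fu}.

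Section~\ref{secMain} states the results, and Sections~\ref{secFixed}--\ref{secBands} prove them. Section~\ref{secConc} lists what remains open. The mixing hypothesis is verified for L63 in Appendix~\ref{appL63}.

\section{Main results}\label{secMain}

\subsection{Dynamical systems under study}

Let $\Phi$ be an invertible, ergodic, measure-preserving map of a standard probability space $(\Omega,\mu)$. For a flow, $\Phi$ is the time-$\Delta t$ map. Write $Uf=f\circ\Phi$, and let $L^2_0(\mu)$ be the orthogonal complement of the constants. Inner products are conjugate-linear in the first argument. The observation map $F:\Omega\to\R^m$ is bounded and not a.e.\ constant. Our kernels are unchanged by adding a constant to $F$, so we assume $\int F\,d\mu=0$. Put $F_n=F\circ\Phi^n$. The letters $C,c$ denote positive constants that are independent of $T$ and may change from line to line.

Our first theorem assumes exponential mixing of all orders.
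\begin{itemize}
\item[(M)] For each $p$ there are $C,c$ such that, for all components $f_1,\dots,f_p$ of $F$, all $n_1\le\dots\le n_p$, and $1\le l<p$,
\[
\Big|\Cov\Big(\prod_{i\le l}U^{n_i}f_i,\ \prod_{i>l}U^{n_i}f_i\Big)\Big|\le Ce^{-c(n_{l+1}-n_l)}.
\]
\end{itemize}
By the moment--cumulant formulas, (M) is equivalent to exponential decay of each joint cumulant in $n_p-n_1$. Under (M), the operator $\bF a=\sum_na_n\cdot F_n$ is bounded from $\ell^2(\Z;\mathbb C^m)$ to $L_0^2(\mu)$, where the dot is bilinear. The convolution operator $\bF^*\bF$ has as its symbol the spectral density matrix
\[
\hat\Gamma(\omega)=\sum_ne^{-in\omega}\int FF_n^\top\,d\mu .
\]
Let $s(\omega)$ be the largest eigenvalue of $\hat\Gamma(\omega)$, and let $s_*=\max s>0$. We say that $F$ has a \emph{simple peak} at $\omega_0\in[0,\pi]$ if $s=s_*$ only at $\pm\omega_0$, the eigenvalue $s_*$ of $\hat\Gamma(\omega_0)$ is simple, and $s''(\omega_0)<0$.

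\begin{proposition}\label{propL63}
Let $\Phi$ be the time-$\Delta t$ map of the L63 flow with the classical parameters, $\Delta t>0$, and let $\mu$ be its SRB measure. Then \textup{(M)} holds for every $F\in C^3(\R^3;\R^m)$. The observables with a simple peak form an open and dense set for $C^3$ convergence on compact sets.
\end{proposition}

\subsection{Markov operators induced by delay-coordinate maps}

The Gaussian delay kernel is
\[
k_T(x,x')=\exp\Big(-\frac1{\sigma^2T}\sum_{n=0}^{T-1}|F_n(x)-F_n(x')|^2\Big)=e^{-|Z(x)-Z(x')|^2/2},
\]
where
\[
\beta=\frac{2}{\sigma^2T},\qquad Z=\sqrt\beta\,(F_0,\dots,F_{T-1}).
\]
At fixed $\sigma$ we use the diffusion maps operator
\[
P_Tf(x)=\frac{\int k_T(x,x')f(x')\,d\mu(x')}{\int k_T(x,x')\,d\mu(x')}.
\]
It is self-adjoint on $L^2(\mu_T)$, where $\mu_T$ is the probability measure whose $\mu$-density is proportional to the denominator. This density is bounded above and below uniformly in $T$.

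At fixed $\beta$ those bounds are lost, and we use a normalization that preserves $\mu$. Let $G$ be the standard Gaussian density on $\R^{mT}$, and let $K_T$ be the operator on $L^2(\mu)$ with kernel
\begin{equation}\label{eqBist}
\int_{\R^{mT}}\frac{G(y-Z(x))\,G(y-Z(x'))}{\int G(y-Z)\,d\mu}\,dy .
\end{equation}
This is the bistochastic normalization of Coifman and Hirn \cite{CH} used in \cite{G}, except that the intermediate point $y$ ranges over the delay space instead of the attractor. The kernel is bounded, symmetric, positive semidefinite and Markov.

For either operator, $\lambda_{1,T}\ge\lambda_{2,T}\ge\cdots$ denote the eigenvalues on the orthogonal complement of the constants, and $\phi_{j,T}$ are corresponding real orthonormal eigenfunctions.

\subsection{Coherent eigenfunctions at fixed bandwidth}

Define the envelopes
\[
\mathcal A_j(\tau)=(1-\tau)\cos(\pi j\tau)+\frac{\sin(\pi j\tau)}{\pi j}\quad(0\le\tau\le1),\qquad\mathcal A_j(\tau)=0\quad(\tau>1).
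\]

\begin{theorem}\label{thmFixed}
Assume \textup{(M)}, and fix $\sigma>0$ and $j\ge1$. The following hold for $P_T$ as $T\to\infty$.
\begin{enumerate}[(i)]
\item $\lambda_{j,T}/\beta\to s_*$, and the Koopman spectral measure of $\phi_{j,T}$ has vanishing mass outside any neighborhood of $\{s=s_*\}$.
\item Suppose that $F$ has a simple peak at $\omega_0\in(0,\pi)$, with unit eigenvector $\mathbf e$ and $\kappa=-s''(\omega_0)/2$. There are $\rho_T\to s_*$ and $\omega_T\to\omega_0$, independent of $j$, such that both $\lambda_{2j-1,T}$ and $\lambda_{2j,T}$ have the form
\[
\frac{2}{\sigma^2T}\Big(\rho_T-\frac{\kappa\pi^2j^2+o(1)}{T^2}\Big).
\]
For a suitable sign and phase $\vartheta_T$, the observable $z=(\phi_{2j-1,T}\pm i\phi_{2j,T})/\sqrt2$ satisfies
\begin{equation}\label{eqShape}
z=e^{i\vartheta_T}\sqrt{\frac2{s_*T}}\,\sum_{n=0}^{T-1}\sin\Big(\frac{\pi jn}T\Big)e^{-in\omega_T}\,\mathbf e\cdot F_n+o(1)\quad\text{in }L^2(\mu).
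\end{equation}
Uniformly in $t\in\Z$,
\begin{equation}\label{eqCoh}
\|U^tz-e^{i\omega_Tt}z\|\le\frac{\pi j|t|}T+o(1),\qquad
\langle z,U^tz\rangle=e^{i\omega_Tt}\mathcal A_j(|t|/T)+o(1).
\end{equation}
For a simple peak at $\omega_0\in\{0,\pi\}$, the same formulas hold for the single eigenvalue $\lambda_{j,T}$, with $z=\phi_{j,T}$ and $\omega_T=\omega_0$.
\end{enumerate}
\end{theorem}

In particular, the gap around the leading pair is of order $T^{-3}$, and $\eta_T\asymp T^{-3}$.

\subsection{Coherent eigenfunctions at narrow bandwidth}

Now fix $\beta>0$. Let $x\sim\mu$, let $\xi_n$ be independent standard Gaussian vectors in $\R^m$, independent of $x$, and put $Y_n=\sqrt\beta F_n(x)+\xi_n$. For $I\subset\Z$ define
\[
B_If=\E[f(x)\mid Y_n,\ n\in I],\qquad K_I=B_I^*B_I.
\]
By Bayes' formula, $K_{[0,T)}$ is the operator $K_T$ of \eqref{eqBist}. The noise is only a device for representing the kernel, and the data remain noise-free. Write $B=B_\Z$ and $K=K_\Z$, and let $\rho$ be the norm of $K$ on $L^2_0(\mu)$. Then $\rho>0$, because $F$ is correlated with $Y_0$.

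\begin{theorem}\label{thmLimit}
Suppose that the $F_n$ generate the $\sigma$-algebra of $\Omega$ (otherwise pass to the factor they generate).
\begin{enumerate}[(i)]
\item The centered operators $U^{-T}K_{2T+1}U^T$ increase strongly to $K$. The operator $K$ is injective and commutes with $U$.
\item If $\Phi$ is weakly mixing, then $\lambda_{j,T}\uparrow\rho$ for every $j$.
\item $K$ fixes every function measurable with respect to the Pinsker $\sigma$-algebra $\Pi$, and $K\to\E[\,\cdot\mid\Pi]$ strongly as $\beta\to0$. In particular, $K$ is the identity for all $\beta$ if and only if $\Phi$ has zero entropy.
\end{enumerate}
\end{theorem}

To describe the top of the spectrum we need some terminology. For a Hilbert space $\cH$ and $f\in\ell^2(\Z;\cH)$, put $\hat f(\omega)=\sum_ne^{in\omega}f_n$. The shift, also written $U$, becomes multiplication by $e^{i\omega}$. Let $A$ be multiplication by a symbol $\hat A(\omega)$ that is holomorphic in a strip and self-adjoint for real $\omega$. Let $\rho_A>0$ be the maximum of the spectrum of $A$.

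We say that $A$ has \emph{isolated peaks} if $\rho_A$ lies in the spectrum of $\hat A(\omega)$ for only finitely many $\omega$, and is there an isolated eigenvalue of finite multiplicity. Rellich's theorem \cite[Ch.~VII]{Ka} then gives finitely many analytic branches $b$ through these points, with analytic orthonormal eigenvectors $u_b(\omega)$ and eigenvalues
\[
\lambda_b(\omega_b+\zeta)=\rho_A-\kappa_b\zeta^{2q_b}+O(\zeta^{2q_b+1}),\qquad\kappa_b>0.
\]
Let $q=\max q_b$ and $\mathcal B=\{b:q_b=q\}$. Let $\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of
\[
L=\bigoplus_{b\in\mathcal B}\kappa_b\Big(-\frac{d^2}{d\tau^2}\Big)^q,\qquad\text{with form domain }H_0^q(0,1)^{\mathcal B}.
\]

\begin{theorem}\label{thmBands}
Let $\Omega$ be a topologically mixing basic set of an Axiom A diffeomorphism, $\mu$ the equilibrium state of a H\"older potential, and $F$ H\"older continuous. There is an identification $L^2_0(\mu)=\ell^2(\Z;\cH)$ under which $U$ is the shift and the following hold for every $\beta>0$.
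\begin{enumerate}[(i)]
\item $\rho<1$, the symbol $\hat K$ is holomorphic in a strip, and for every real $\omega$ the essential spectrum of $\hat K(\omega)$ lies in $[0,\rho^2]$.
\item Either $\rho$ is an eigenvalue of $\hat K(\omega)$ for all $\omega$ (a flat band), or $K$ has isolated peaks. In the second case,
\[
\lambda_{j,T}=\rho-(\Lambda_j+o(1))\,T^{-2q}.
\]
Moreover, for each eigenvalue $\Lambda$ of $L$, the span of $\{\phi_{j,T}:\Lambda_j=\Lambda\}$ has an orthonormal basis each of whose elements $z$ satisfies, for some $b\in\mathcal B$ and uniformly in $t$,
\[
\|U^tz-e^{i\omega_bt}z\|\le C|t|/T+o(1),\qquad\langle z,U^tz\rangle=o(1)\ \text{ for }|t|\ge T.
\]
If $q=1$ and $\mathcal B$ consists of two branches at $\pm\omega_*$, with $0<\omega_*<\pi$, then \eqref{eqCoh} holds for consecutive pairs of eigenfunctions, with $\omega_T=\omega_*$.
\item For $\beta\le1$, $\|K-\beta\bF\bF^*\|\le C\beta^{3/2}$ on $L_0^2(\mu)$. If $s$ is not constant, the flat case does not occur for small $\beta$. If $F$ has a simple peak at $\omega_0\in(0,\pi)$, the last case of \textup{(ii)} occurs for small $\beta$, and $\omega_*\to\omega_0$ as $\beta\to0$.
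\end{enumerate}
\end{theorem}

Both alternatives in (ii) occur. If the $F_n$ are independent signs, $K_T$ is a tensor product whose leading eigenspace is spanned by $F_0,\dots,F_{T-1}$, and no frequency is selected. For the cat map with Lebesgue measure, $f=\cos2\pi x_1$ and $F=f-f\circ\Phi^2$, one has $s(\omega)=2\sin^2\omega$, with a simple peak at $\pi/2$.

\section{Proof of Theorem~\ref{thmFixed}}\label{secFixed}

\subsection{Standing waves in a long window}

The lemma of this subsection is also used for Theorem~\ref{thmBands}. Let $A$ have isolated peaks. Fix a smooth cutoff $0\le\chi\le1$ with small support, equal to $1$ near $0$, and define $w_b$ by $\hat w_b(\omega)=\chi(\omega-\omega_b)u_b(\omega)$. For continuous $a=(a_b)_{b\in\mathcal B}$ supported in $[0,1]$, set
\[
\Psi_Ta=T^{-1/2}\sum_{b\in\mathcal B}\sum_na_b(n/T)e^{-in\omega_b}U^nw_b.
\]
The terms for different $b$ are orthogonal, and their Fourier transforms concentrate at $\omega_b$. Replacing $w_b$ by the vector $u_b(\omega_b)$ placed at site $0$ therefore changes $\Psi_Ta$ by $o(1)$. In particular, $\Psi_T$ asymptotically preserves inner products.

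\begin{lemma}\label{lemBox}
Let $A_T$ be compact self-adjoint operators on $\ell^2(\Z;\cH)$, with leading eigenvalues $\nu_{1,T}\ge\nu_{2,T}\ge\cdots$ and orthonormal eigenvectors $f_{j,T}$. Assume:
\begin{enumerate}[(a)]
\item $\langle\Psi_Ta,(A-A_T)\Psi_Ta\rangle=o(T^{-2q})$ for $a\in C_c^\infty(0,1)^{\mathcal B}$;
\item $\langle f_{j,T},(\rho_A-A)f_{j,T}\rangle\le(1+o(1))(\rho_A-\nu_{j,T})+o(T^{-2q})$ for each $j$;
\item the mass of $f_{j,T}$ outside $[-\varepsilon T,(1+\varepsilon)T]$ tends to $0$ for each $j$ and $\varepsilon>0$.
\end{enumerate}
Then $T^{2q}(\rho_A-\nu_{j,T})\to\Lambda_j$ and $\dist(f_{j,T},\Psi_T\ker(L-\Lambda_j))\to0$. Hypothesis \textup{(a)} alone gives $\liminf\nu_{j,T}\ge\rho_A$.

The same holds when $A$, and with it $\rho_A$, $\omega_b$ and $u_b$, depends on $T$, provided that the symbols converge uniformly on a strip, the peaks of the limit are simple with $q_b=1$, and each of them continues to a peak of $A$. In that case $L$ is formed from the limit.
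\end{lemma}

\begin{proof}
Write $\hat a(\zeta)=\int a(\tau)e^{i\zeta\tau}d\tau$, and let $\mathcal E$ be the quadratic form of $L$. For smooth $a$, Poisson summation gives $T^{-1}\sum_na_b(n/T)e^{in\zeta/T}=\hat a_b(\zeta)+O(T^{-\infty})$ on $|\zeta|\le\pi T$. Hence $T^{2q}\langle\Psi_Ta,(\rho_A-A)\Psi_Ta\rangle\to\mathcal E(a)$. By (a) and the min--max principle,
\begin{equation}\label{eqUpper}
\limsup T^{2q}(\rho_A-\nu_{j,T})\le\Lambda_j.
\end{equation}

Let $f=f_{j,T}$. For every branch $b$, including those outside $\mathcal B$, define the step function $a_{b,T}(\tau)=\sqrt T\,e^{in\omega_b}\langle U^nw_b,f\rangle$, where $n=\lfloor\tau T\rfloor$. Define also
\[
g_{b,T}(\zeta)=T^{-1/2}\chi(\zeta/T)\,\langle u_b,\hat f\rangle(\omega_b+\zeta/T)\qquad(|\zeta|\le\pi T),
\]
extended by zero. The functions $\hat a_{b,T}$ and $g_{b,T}$ have equal $L^2(\R)$ norms, and on $|\zeta|\le\pi T$ they differ by the factor $(e^{i\zeta/T}-1)/(i\zeta/T)$. By (b) and \eqref{eqUpper},
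\begin{equation}\label{eqEnergy}
\sum_b\int T^{2q}\big(\rho_A-\lambda_b(\omega_b+\zeta/T)\big)|g_{b,T}|^2\,\frac{d\zeta}{2\pi}\le T^{2q}(\rho_A-\nu_{j,T})+o(1)\le\Lambda_j+o(1).
\end{equation}
Apart from these branches near their peaks, $\rho_A-\hat A$ is bounded below by a positive constant. Thus (b) also gives $\sum_b\|a_{b,T}\|^2\to1$.

By \eqref{eqEnergy}, the $L^2$ tails of $g_{b,T}$ are uniformly small, so $\hat a_{b,T}-g_{b,T}\to0$ in $L^2$. By (c) and the rapid decay of the sequence $w_b$, the mass of $a_{b,T}$ outside any neighborhood of $[0,1]$ tends to zero. The Riesz--Kolmogorov criterion gives a subsequence along which $a_{b,T}\to a_b$ in $L^2(\R)$, where $a$ has unit norm and is supported in $[0,1]$. Fatou's lemma in \eqref{eqEnergy} shows that $a_b=0$ if $q_b<q$, and that the other components lie in $H^q(\R)$, hence in $H_0^q(0,1)$. It also gives
\[
\mathcal E(a)\le\liminf T^{2q}(\rho_A-\nu_{j,T})\le\Lambda_j.
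\]
Finally, $\langle\Psi_Ta,f\rangle\to\|a\|^2=1$, so $f-\Psi_Ta\to0$.

Take a common subsequence for the indices $1,\dots,j$. The limits $a^1,\dots,a^j$ are orthonormal and $\mathcal E(a^i)\le\Lambda_i$. By induction on $i$, equality holds and $La^i=\Lambda_ia^i$. This applies within every subsequence, which proves the conclusions. In the $T$-dependent case the branches converge with all derivatives, so every estimate above is uniform.
\end{proof}

If $a$ has unit norm and a single nonzero component $b$, then $\psi=\Psi_Ta$ satisfies, uniformly in $t$,
\begin{equation}\label{eqPacket}
\langle\psi,U^t\psi\rangle=e^{i\omega_bt}\!\int\overline{a(\tau)}\,a(\tau-t/T)\,d\tau+o(1),\qquad
\|U^t\psi-e^{i\omega_bt}\psi\|\le\|a'\|\frac{|t|}T+o(1).
\end{equation}
The first formula is a Riemann sum, and the second follows from it. For $a=\sqrt2\sin\pi j\tau$, the integral equals $\mathcal A_j(|t|/T)$ and $\|a'\|=\pi j$.

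Suppose that $A$ is real, $q=1$, and $\mathcal B$ consists of two conjugate branches at distinct frequencies. Then $\Lambda_{2j-1}=\Lambda_{2j}=\kappa_b\pi^2j^2$, and the corresponding packets span $\{\psi,\bar\psi\}$ with this sine profile. If $f,f'$ are real, asymptotically orthonormal, and within $o(1)$ of that span, then
\begin{equation}\label{eqPair}
(f\pm if')/\sqrt2=e^{i\vartheta_T}\psi+o(1)
\end{equation}
for a suitable sign and phase.

\subsection{Proof of Claim (i)}

Expanding moments into cumulants and using (M) gives, for every $p<\infty$,
\begin{equation}\label{eqMom}
\begin{gathered}
\|\bF a\|_p\le C_p|a|,\qquad\Big\|\sum_{n=0}^{T-1}(|F_n|^2-\|F\|_2^2)\Big\|_p\le C_p\sqrt T,\\
\Big\|\sum_{n,l}a_{nl}\cdot\big(F_n\otimes F_l-\mu(F_n\otimes F_l)\big)\Big\|_2\le C|a|,
\end{gathered}
\end{equation}
where $|a|$ is the $\ell^2$ norm. The last bound is Schur's test for a Gram matrix whose entries consist of two products of covariances and a fourth cumulant.

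For $a$ supported in the window $[0,T)$, put $Va=\bF a-\mu_T(\bF a)\in L_0^2(\mu_T)$.

\begin{lemma}\label{lemLin}
On $L^2_0(\mu_T)$, $P_T=\beta(VV^*+R)$ with $\|R\|\le CT^{-1/2}$.
\end{lemma}

\begin{proof}
All sums run over the window. Up to a constant factor, $k_T=e^W$ with $W=W_0+h(x)+h(x')$, where
\[
W_0=\beta\sum F_n(x)\cdot F_n(x'),\qquad h=-\frac\beta2\sum(|F_n|^2-\|F\|_2^2).
\]
These functions are uniformly bounded and, by \eqref{eqMom}, are $O(T^{-1/2})$ in every $L^p$ with $p<\infty$. Let $v(x)=\int e^{W_0(x,x')+h(x')}d\mu(x')$ and $N=\mu(e^hv)$, so that $d\mu_T=N^{-1}e^hv\,d\mu$. Then $N=1+O(T^{-1})$ and $\|v-1\|_4=O(T^{-1/2})$. Since the integral operator with kernel $W_0$ has norm $O(\beta)$, Taylor's formula also gives $\|v-1\|_2=O(T^{-1})$.

Let $f\in L_0^2(\mu_T)$ be real with unit norm, and put $g=e^hf$. As $\||W_0|^3\|_2=O(T^{-3/2})$,
\[
N\langle f,P_Tf\rangle_{\mu_T}=\mu(g)^2+\beta\sum_n|\mu(gF_n)|^2+\frac{\beta^2}2\sum_{n,l}|\mu(gF_n\otimes F_l)|^2+O(T^{-3/2}).
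\]
From $\mu(gv)=0$ we get $\mu(g)=O(T^{-1})$. By the last bound in \eqref{eqMom} and duality, the third term is at most $C\beta^2(1+T\mu(g)^2)=O(T^{-2})$. Finally, $(V^*f)_n=\mu(gvF_n)/N$. By the first bound in \eqref{eqMom} with $p=4$, this vector differs from $(\mu(gF_n))_n$ by at most $C\|g\|_2\|v/N-1\|_4=O(T^{-1/2})$.
\end{proof}

Write $\mathsf T(\hat t)$ for the compression to the window of the convolution operator with symbol $\hat t$. Since $\|d\mu_T/d\mu-1\|_2=O(T^{-1/2})$, \eqref{eqMom} gives
\[
\|Va-\bF a\|\le CT^{-1/2}|a|,\qquad V^*V=\mathsf T(\hat\Gamma)+O(T^{-1/2}).
\]
The $j$th eigenvalue of $\mathsf T(\hat\Gamma)$ tends to $s_*$, by testing with $j$ packets at a maximizing frequency. Lemma~\ref{lemLin} therefore gives $\lambda_{j,T}/\beta\to s_*$. It also shows that the vectors $a_{j,T}=s_*^{-1/2}V^*\phi_{j,T}$ are asymptotically orthonormal and satisfy
\begin{equation}\label{eqTransfer}
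\phi_{j,T}=s_*^{-1/2}\bF a_{j,T}+o(1),\qquad\langle a_{j,T},(s_*-\bF^*\bF)a_{j,T}\rangle\to0.
\end{equation}
The spectral measure of $\bF a$ is $\hat a^*\hat\Gamma\hat a\,d\omega/2\pi$, so Claim (i) follows.

\subsection{Proof of Claim (ii)}

The eigenvalue spacing of $VV^*$ is of order $T^{-2}$, so we need the structure of $R$ to higher order. Let $\delta(n)\ge1$ be the distance from a site $n$ of the window to its complement. Call a sequence of block matrices on the window \emph{regular} if it equals $\mathsf T(\hat t_T)+J_T+O(T^{-3})$ in operator norm, where
\begin{equation}\label{eqReg}
|t_T(n)|\le Ce^{-c|n|},\qquad|(J_T)_{nn'}|\le Ce^{-c(\delta(n)+\delta(n'))}.
\end{equation}
Sums and products of regular sequences are regular. Indeed, $\mathsf T(\hat t\hat t')-\mathsf T(\hat t)\mathsf T(\hat t')$ is a sum over intermediate sites outside the window, and so obeys the bound for $J_T$.

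\begin{lemma}\label{lemReg}
For each $l\ge0$, $V^*(P_T/\beta)^lV$ is regular.
\end{lemma}

\begin{proof}
Give each time its own weight, and consider the stationary diffusion maps chain $x^0,x^1,\dots$ for the kernel $\exp(-\frac12\sum_i\beta_i|F_i(x)-F_i(x')|^2)$. Let $\mathcal C=\Cov(F_n(x^0),F_{n'}(x^l))$. The $(n,n')$ block in question is $\beta^{-l}\mathcal C$, evaluated at $\beta_i=\beta1_{[0,T)}(i)$. Put
\[
\mathsf c_r(n,n',i_1,\dots,i_r)=\partial_{\beta_{i_1}}\cdots\partial_{\beta_{i_r}}\mathcal C\,\big|_{\beta_i\equiv0}.
\]
This coefficient is invariant under a common translation of its arguments. It vanishes for $r<l$, because the transition operator minus its stationary projection vanishes at zero weights.

The coefficient $\mathsf c_r$ is a fixed polynomial in the joint moments of $F_n,F_{n'},F_{i_1},\dots,F_{i_r}$. Split these times into two nonempty groups at their largest gap, and replace the joint law by the product of the laws of the two groups. By (M), this changes $\mathsf c_r$ by an amount exponentially small in the gap. For the product law, the chain is a product of two independent chains. If $n$ and $n'$ lie in different groups, $\mathcal C$ vanishes. If they lie in the same group, $\mathcal C$ does not depend on the weights of the other group. In both cases the coefficient is zero. Hence
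\[
|\mathsf c_r|\le Ce^{-c\diam\{n,n',i_1,\dots,i_r\}}.
\]

Now apply Taylor's formula in $\varepsilon\in[0,1]$ to the chain with kernel $e^{\varepsilon W}$. The $r$th derivative of $\mathcal C$ is a finite sum of integrals over independent copies of $(\Omega,\mu)$. Each integrand is a bounded function times $r$ factors $W$, each evaluated at two distinct copies. By H\"older's inequality this derivative is $O(T^{-r/2})$. Thus
\[
\beta^{-l}\mathcal C=\sum_{r=l}^{2l+7}\frac{\beta^{r-l}}{r!}\sum_{i_1,\dots,i_r\in[0,T)}\mathsf c_r(n,n',i_1,\dots,i_r)+O(T^{-4}).
\]
Extending the inner sum to $\Z^r$ produces the Toeplitz part. The terms added in doing so obey the bound for $J_T$. The remainder has operator norm $O(T^{-3})$.
\end{proof}

Since $R=P_T/\beta-VV^*$, each $V^*R^pV$ is a polynomial in the matrices of Lemma~\ref{lemReg}, and so is regular. We take its Toeplitz and edge parts real symmetric. For $p\ge1$ its norm is $O(T^{-1/2})$. Reading off entries in the middle of the window gives $t_T=O(T^{-1/2})$, and then $J_T=O(T^{-1/2})$ entrywise. Taking geometric means, \eqref{eqReg} holds for $p\geq1$ with $C$ replaced by $CT^{-1/4}$ and a smaller $c$.

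For $\nu\in[s_*/2,2s_*]$, consider the Birman--Schwinger matrix
\[
M(\nu)=\nu V^*(\nu-R)^{-1}V=\sum_{p\ge0}\nu^{-p}V^*R^pV.
\]
The operators $VV^*+R$ and $M(\nu)$ have the same number of eigenvalues above $\nu$. If $(VV^*+R)\phi=\nu\phi$, then $M(\nu)V^*\phi=\nu V^*\phi$. Truncating the series at $p=5$ gives
\[
M(\nu)=\mathsf T(\hat m_{T,\nu})+J_{T,\nu}+O(T^{-3}),\qquad\|M'(\nu)\|=O(T^{-1/2}).
\]
For $p=0$, the term $r=0$ in Lemma~\ref{lemReg} is exactly $\mathsf T(\hat\Gamma)$, and the other terms carry a factor $\beta$. Therefore $\hat m_{T,\nu}\to\hat\Gamma$ uniformly on a strip, and $J_{T,\nu}$ obeys \eqref{eqReg} with prefactor $CT^{-1/4}$.

By the intermediate value theorem there is $\rho_T\to s_*$ such that the convolution operator $A$ with symbol $\hat m_{T,\rho_T}$ has $\rho_A=\rho_T$. Since $A$ is real and the peak of $\hat\Gamma$ is simple, the peaks of $A$ are exactly two points $\pm\omega_T\to\pm\omega_0$, and
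\[
\rho_T-\hat A(\omega)\ge c\,|\mathsf p(e^{i\omega})|^2,\qquad\mathsf p(\zeta)=(\zeta-e^{i\omega_T})(\zeta-e^{-i\omega_T}).
\]
Let $a$ be supported in the window. It can be recovered from $\mathsf p(U)a$ by solving a recurrence from either end. The fundamental solution is bounded, because the roots of $\mathsf p$ are unimodular and uniformly separated. The Cauchy--Schwarz inequality gives
\[
|a_n|^2\le C\delta(n)\,|\mathsf p(U)a|^2\le C\delta(n)\langle a,(\rho_T-A)a\rangle,
\]
and hence
\[
|\langle a,J_{T,\rho_T}a\rangle|\le CT^{-1/4}\langle a,(\rho_T-A)a\rangle.
\]
This verifies hypothesis (b) of Lemma~\ref{lemBox} for $A_T=M(\rho_T)$, extended by zero. Hypothesis (c) is immediate. Hypothesis (a) holds because smooth packets have mass $O(T^{-\infty})$ outside some interval $[\varepsilon T,(1-\varepsilon)T]$.

For $\nu=\rho_T+O(T^{-2})$ we have $M(\nu)=M(\rho_T)+o(T^{-2})$. Counting eigenvalues above $\rho_T-\Lambda T^{-2}$, for $\Lambda$ outside the spectrum of $L$, transfers the eigenvalue asymptotics from $M(\rho_T)$ to $P_T/\beta$. Each $a_{j,T}$ is an eigenvector of $M(\rho_T)$ up to an error $o(T^{-2})$, while distinct clusters are $cT^{-2}$ apart. So $a_{j,T}$ lies within $o(1)$ of $\Psi_T\ker(L-\Lambda_j)$.

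Now \eqref{eqPair} and \eqref{eqTransfer} give \eqref{eqShape}. Since $\bF$ intertwines the shift with $U$, and $\bF^*\bF\psi=s_*\psi+o(1)$, formula \eqref{eqPacket} gives \eqref{eqCoh}. If $\omega_0\in\{0,\pi\}$, symmetry forces $\omega_T=\omega_0$. There is then one branch, and the same proof applies with $\mathsf p(\zeta)=\zeta-e^{i\omega_0}$. \qed

\section{Proof of Theorem~\ref{thmLimit}}\label{secLimit}

\paragraph{Claims (i) and (ii).}
The operators $K_I$ increase with $I$, and $UK_IU^{-1}=K_{I+1}$. Martingale convergence gives the limit and the commutation relation. If $Bf=0$, then for each finite $I$ the image of $f\mu$ under $(\sqrt\beta F_n)_{n\in I}$ has zero convolution with a Gaussian, and therefore vanishes. As the $F_n$ generate, $f=0$.

The spectral subspace of $K|_{L^2_0}$ for $[\rho-\varepsilon,\rho]$ is nonzero and $U$-invariant. Under weak mixing it is infinite-dimensional. Claim (ii) follows from the min--max principle and monotone convergence.

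\paragraph{Claim (iii).}
We use three facts of Rokhlin--Sinai theory \cite{Ro,Gl}.
\begin{itemize}
\item Taking the product with a Bernoulli shift does not enlarge the Pinsker $\sigma$-algebra.
\item Conditional expectation on the Pinsker $\sigma$-algebra preserves measurability with respect to any factor.
\item There is a $\sigma$-algebra $\mathcal F$ such that $\Phi^{-n}\mathcal F$ decreases to $\Pi$ as $n\to\infty$ and increases to the full $\sigma$-algebra as $n\to-\infty$.
\end{itemize}
Apply the first two to the system $(x,\xi)$ and its factor $Y$. For $g\in L^2(Y)$, the function $\E[g\mid\Pi]=\E[B^*g\mid\Pi]$ is $Y$-measurable. The range of $B^*$ is dense by (i). Hence every $\Pi$-measurable function is $Y$-measurable, and so is fixed by $K$.

By the third fact, $L^2(\Pi)^\perp$ is the closed span of real functions $f$ with $|f|\le1$ whose translates are reverse martingale differences. For such $f$, let $g=B_{[-r,r]}f$, let $g_n$ be its translates, and put $S=\sum_{n=0}^{N-1}U^nf(x)\,g_n(Y)$. Then $\E S=N\|g\|^2$. If $x$ and $Y$ are instead independent with the same marginals, Azuma's inequality bounds the expectation of $e^{tS}$ by $e^{Nt^2/2}$. The mutual information between $x$ and $N+2r$ of the $Y_n$ is at most $(N+2r)\beta\|F\|_2^2/2$. The entropy variational inequality thus gives
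\[
tN\|g\|^2\le(N+2r)\beta\|F\|_2^2/2+Nt^2/2.
\]
Let $N\to\infty$, optimize over $t>0$, and let $r\to\infty$. This yields $\|Bf\|^2\le\sqrt\beta\,\|F\|_2$, which tends to zero with $\beta$. \qed

\section{Proof of Theorem~\ref{thmBands}}\label{secBands}

By Markov coding \cite{Bo}, we may assume that $\Phi$ is a mixing two-sided subshift of finite type, $\mu$ is a Gibbs measure, and $F$ is H\"older. Let $E_{\ge n}$ and $E_{<n}$ be the conditional expectations given $x_{\ge n}$ and $x_{<n}$. Let $Q_J$ be the conditional expectation given the symbols outside an interval $J$. Constants are uniform for $\beta$ in a bounded set.

A Gibbs measure has positive H\"older transition probabilities given the past. Consequently there are $\theta<1$ and $n_0$ such that, for pasts $u,u'$ before time $t$:
\begin{itemize}
\item[(G1)] if $u,u'$ agree in their last $r\ge1$ symbols, the conditional laws of $x_{\ge t}$ have density ratio $e^{O(\theta^r)}$;
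\item[(G2)] for all $u,u'$, the conditional laws of $x_{\ge t+n_0}$ have density ratio in $[1/C,C]$.
\end{itemize}
We take $\theta$ large enough that $F$ varies by $O(\theta^r)$ when the symbols in $(-r,r)$ are fixed. The hypotheses are symmetric under time reversal, so each estimate below has a mirror image.

\subsection{Mixing of the posterior}

For finite $I$, the conditional law of $x$ given $Y_I$ is
\[
\nu_I\propto e^{S_I}\mu,\qquad S_I=\sum_{i\in I}\psi_i,\qquad\psi_i=\sqrt\beta\,Y_i\cdot F_i-\tfrac\beta2|F_i|^2.
\]
The density of $Y_I$ with respect to standard Gaussian measure is $\mu(e^{S_I})$.

Let $\ell=n'-n$ be large, and put $I_-=I\cap(-\infty,n+\ell/3)$ and $I_+=I\cap[n'-\ell/3,\infty)$. We write $\approx$ for equality up to a factor $1+O(e^{-c\ell})$, and suppress the rounding of fractions of $\ell$.

\begin{lemma}\label{lemPost}
There is a $Y_I$-measurable event $\mathcal G$, with $\mathbb P(\mathcal G^c\mid x)\le e^{-c\ell}$ for every $x$, on which the following hold uniformly in $I$.
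\begin{enumerate}[(a)]
\item The law of $(x_{<n},x_{\ge n'})$ under $\nu_I$ is $\approx$ the product of the law of $x_{<n}$ under $\nu_{I_-}$ and the law of $x_{\ge n'}$ under $\nu_{I_+}$.
\item The density of $(Y_{I_-},Y_{I_+})$ is $\approx$ the product of its two marginal densities.
\end{enumerate}
\end{lemma}

For $I=\emptyset$, (a) is the usual $\psi$-mixing of $\mu$.

\begin{proof}
Put $b_i=1+|Y_i|$. Call a time $t$ \emph{good} if $b_i\le C_0+|i-t|$ for all $i\in I$. Let $\mathcal G$ be the event that at most $\ell/100$ times in $[n,n')$ are bad. Since $b_i\le C+|\xi_i|$, the number of bad times is at most $\sum_iN_i$, where $N_i$ counts the $t\in[n,n')$ with $|i-t|<C+|\xi_i|-C_0$. The $N_i$ are independent, and $\E e^{N_i}\le1+\varepsilon e^{-\dist(i,[n,n'))}$ with $\varepsilon\to0$ as $C_0\to\infty$. For large $C_0$, Markov's inequality gives the probability bound.

Let $I'\subset I$ and $\nu=\nu_{I'}$. We claim that at a good time $t$, $\nu$ satisfies (G1) and (G2) with uniform constants, and with $\theta_1=\theta^{1/4}$ in place of $\theta$. If $u,u'$ agree in their last $r$ symbols, the oscillation over futures $w$ of $S_{I'}(uw)-S_{I'}(u'w)$ is at most
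\[
C\sum_{i\in I}b_i\theta^{\max(t-i,\,i-t+r)}\le C\sum_{i\in I}b_i\theta^{|i-t|/2+r/4}\le C\theta_1^r.
\]
This proves (G1). Similarly, up to an error $C\sum b_i\theta^{|i-t|}=O(1)$, $S_{I'}$ is a function of $x_{<t}$ plus a function of $x_{\ge t+n_0}$. This proves (G2).

For a real function $h$ of a past, let $[h]$ be the least constant such that $|h(u)-h(u')|\le[h]\theta_1^r$ whenever $u,u'$ agree in their last $r\ge1$ symbols. Suppose that $h$ depends on $x_{<t'}$, that $t\le t'-r_0$ is good, and that $h'=\nu(h\mid x_{<t})$. By (G2), the futures of any two pasts can be coupled to agree from time $t+n_0$ on with probability at least some $p>0$. This and (G1) give
\[
\osc h'\le(1-p)\osc h+\theta_1^{r_0-n_0}[h],\qquad[h']\le C_1\osc h+\theta_1^{r_0}[h].
\]
For a large fixed $r_0$, the quantity $\osc h+p[h]/(2C_1)$ therefore contracts by the factor $1-p/2$, whatever happens between $t$ and $t'$.

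Work on $\mathcal G$, and let $[t_1,t_2)\subset[n,n')$ have length at least $\ell/10$. Then $[t_1,t_2-n_0]$ contains $c\ell$ good times spaced at least $r_0$ apart. Let $D$ be an event of positive probability determined by $x_{\ge t_2}$. At the last of these times, $h=\nu(D\mid x_{<t})/\nu(D)$ has bounded oscillation and bounded $[h]$, by (G1) and (G2). Iterating the contraction, and using $\nu(h)=1$, gives $\nu(D\mid x_{<t_1})\approx\nu(D)$. That is,
\begin{equation}\label{eqPsi}
\text{under }\nu_{I'},\text{ the law of }(x_{<t_1},x_{\ge t_2})\text{ is}\approx\text{the product of its marginals.}
\end{equation}

On $\mathcal G$ we have $b_i\le C_0+\ell+\dist(i,[n,n'))$. Hence $S_I-S_{I_+}$ is uniformly within $O(e^{-c\ell})$ of a function of $x_{<n'-\ell/6}$. By \eqref{eqPsi} for $I'=I_+$, the laws of $x_{\ge n'}$ under $\nu_I$ and $\nu_{I_+}$ are $\approx$ equal. The same argument on the left, together with \eqref{eqPsi} for $I'=I$, proves (a). Likewise, $S_{I_-}$ and $S_{I_+}$ are within $O(e^{-c\ell})$ of functions of $x_{<n+4\ell/9}$ and $x_{\ge n'-4\ell/9}$. So \eqref{eqPsi} for $I'=\emptyset$ proves (b).
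\end{proof}

\subsection{Locality, factorization, and smoothing}

For a bounded function $g$ of finitely many $Y_i$, put $Hg=\E[g\mid x]=B^*g$. If $v=\sqrt\beta(F_i(x')-F_i(x))_i$, the Gaussian shift formula reads
\begin{equation}\label{eqCM}
Hg(x')-Hg(x)=\E[g\,e_v\mid x],\qquad e_v=e^{v\cdot\xi-|v|^2/2}-1,\qquad\E\,e_ve_{v'}=e^{v\cdot v'}-1.
\end{equation}

\begin{lemma}\label{lemLoc}
The following hold for all $I\subset\Z$ and $r\ge0$.
\begin{enumerate}[(a)]
\item $\|(B_I-B_{I\cap[n-r,\infty)})E_{\ge n}\|\le Ce^{-cr}$.
\item $\|(1-E_{\ge n-r})B_I^*\|\le Ce^{-cr}$ if $I\subset[n,\infty)$.
\item If $f$ depends only on $(x_{<n},x_{\ge n+\ell})$, then
\[
\|Bf\|\le(\rho+Ce^{-c\ell})\|f\|+\|E_{<n}f\|+\|E_{\ge n+\ell}f\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By martingale convergence it suffices to treat finite $I$. Because the probability bound of Lemma~\ref{lemPost} holds for every $x$,
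\begin{equation}\label{eqBad}
\|1_{\mathcal G^c}B_If\|\le\|1_{\mathcal G^c}f\|\le e^{-c\ell}\|f\|.
\end{equation}
For (a), let $f$ depend on $x_{\ge n'}$ and take $\ell=3r$. On $\mathcal G$, Lemma~\ref{lemPost}(a) gives $|B_If-B_{I_+}f|\le Ce^{-c\ell}B_I|f|$. Combine this and \eqref{eqBad} with the identity $\|B_If-B_{I_+}f\|^2=\langle B_If-B_{I_+}f,B_If\rangle$.

For (b), if $x,x'$ agree on $[n-r,\infty)$, then $|v|\le C\theta^r$ in \eqref{eqCM}. Hence $|Hg(x')-Hg(x)|^2\le C\theta^{2r}H|g|^2(x)$, and we integrate.

For (c), view $f$ as a function of two independent copies of the system, one supplying $x_{<n}$ and the other $x_{\ge n+\ell}$. Put $\tilde f=(B_{I_-}\otimes B_{I_+})f$. By Lemma~\ref{lemPost}(a), $|B_If-\tilde f|\le Ce^{-c\ell}B_I|f|$ on $\mathcal G$. By Lemma~\ref{lemPost}(b) and \eqref{eqBad},
\[
\|B_If\|\le\|\tilde f\|_\otimes+Ce^{-c\ell}\|f\|,
\]
where $\|\cdot\|_\otimes$ is the norm for independent copies. Each $B_{I_\pm}$ has norm at most $\sqrt\rho$ on $L_0^2$, so the tensor product has norm at most $\rho$ on $L_0^2\otimes L_0^2$. The component of $f$ orthogonal to this space has norm at most the sum of the norms of the two partial averages of $f$. By $\psi$-mixing, these are $\|E_{<n}f\|$ and $\|E_{\ge n+\ell}f\|$ up to $Ce^{-c\ell}\|f\|$.
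\end{proof}

\begin{lemma}\label{lemGap}
\begin{enumerate}[(a)]
\item For every $\ell$ and $g\in L^2(Y)$,
\[
\sum_n\|(1-Q_{[n,n+\ell)})Hg\|^2\le C_\ell\,\beta\,(\|g\|^2-\|Hg\|^2).
\]
\item For large $\ell$ and all $f\in L^2(\mu)$, $\ \Var f\le4\sum_n\|(1-Q_{[n,n+2\ell)})f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), by density let $g$ be a bounded function of finitely many $Y_i$. Fix $x$. For each $n$ choose any point $x^{(n)}$ that agrees with $x$ outside $[n,n+\ell)$, and let $v_n$ be the corresponding vector in \eqref{eqCM}. Then $|v_n\cdot v_{n'}|\le C_\ell\beta\theta^{|n-n'|/2}$. By Schur's test, the Gram matrix of the centered variables $e_{v_n}$ has norm at most $C_\ell\beta$. Therefore
\[
\sum_n|Hg(x^{(n)})-Hg(x)|^2\le C_\ell\beta\Var(g\mid x).
\]
Maximize over each $x^{(n)}$ and integrate.

For (b), put $D_j=E_{\ge j\ell}-E_{\ge(j+1)\ell}$ and $Q_j=Q_{[(j-1)\ell,(j+1)\ell)}$. By $\psi$-mixing, the tail $\sigma$-algebra is trivial, so the $D_j$ sum to the identity on $L_0^2$. We bound $\|D_iQ_jD_j\|$ in three ways.
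\begin{itemize}
\item It vanishes for $i>j$, because then $D_iQ_j=D_i$.
\item It is always at most $Ce^{-c\ell}$. Indeed, for $h\in\ran D_j$, $\psi$-mixing shows that $Q_jh$ differs from $E_{\ge(j+1)\ell}h=0$ by at most $Ce^{-c\ell}E_{\ge(j+1)\ell}|h|$.
\item It is at most $C\theta^{(j-i-2)\ell}$ for $i\le j-3$. Indeed, by (G1), changing the symbols before time $(i+1)\ell$ changes $Q_jh$ by at most this factor times $Q_j|h|$.
\end{itemize}
For large $\ell$, Schur's test gives $\sum_j\|D_jQ_jf\|^2\le\|f\|^2/4$ on $L_0^2$. Now use $D_jf=D_j(1-Q_j)f+D_jQ_jf$ and the triangle inequality in $\ell^2$.
\end{proof}

\subsection{Proof of Claim (i)}

For centered $g$, Lemma~\ref{lemGap} gives $\|Hg\|^2\le C\beta(\|g\|^2-\|Hg\|^2)$. Hence
\begin{equation}\label{eqGap}
\rho\le\frac{C\beta}{1+C\beta}<1.
\end{equation}

Put $\Delta_n=E_{\ge n}-E_{\ge n+1}$ and $\cH=\ran\Delta_0$. Then $\ran\Delta_n=U^n\cH$ and $L_0^2=\bigoplus_nU^n\cH$, which is the required identification. Lemma~\ref{lemLoc}(a,b) gives $\|(1-E_{\ge n-2r})KE_{\ge n}\|\le Ce^{-cr}$. Together with self-adjointness, this yields
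\begin{equation}\label{eqBand}
\|\Delta_nK\Delta_0\|\le Ce^{-c|n|}.
\end{equation}
Thus $\hat K(\omega)=\sum_ne^{in\omega}U^{-n}\Delta_nK\Delta_0$ is holomorphic in a strip.

Let $\lambda>0$ lie in the essential spectrum of $\hat K(\omega)$, with an orthonormal Weyl sequence $h_k\in\cH$. We show that the corresponding functions split into two well-separated parts, to which Lemma~\ref{lemLoc}(c) applies. For fixed $N$, put
\[
f_k=N^{-1/2}\sum_{n=0}^{N-1}e^{-in\omega}U^nh_k.
\]
These unit vectors tend weakly to zero, depend only on $x_{\ge0}$, and satisfy $E_{\ge N}f_k=0$. Since $\|\hat f_k(\cdot)\|^2$ is a Fej\'er kernel centered at $\omega$,
\[
\limsup_k\|(K-\lambda)f_k\|\le\varepsilon_N,\qquad\varepsilon_N\to0.
\]
For $n\geq1$, (G1) shows that $E_{<n}E_{\ge0}$ is the norm limit of the finite-rank operators obtained by conditioning on $x_{[-r,n)}$ instead of $x_{<n}$. It is therefore compact, and $E_{<n}f_k\to0$ for each $n$.

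Fix $\ell$ and $N'$. By Lemma~\ref{lemGap}(a), for each $k$ there is $n\in[N,N+N')$ such that $Q=Q_{[n,n+\ell)}$ satisfies $\|(1-Q)Kf_k\|^2\le C_\ell/N'$. Hence
\[
\|(1-Q)f_k\|\le\lambda^{-1}\big(\sqrt{C_\ell/N'}+\varepsilon_N\big)+o(1).
\]
Moreover, $E_{<n}Qf_k=E_{<n}f_k\to0$ and $E_{\ge n+\ell}Qf_k=0$. Lemma~\ref{lemLoc}(c), applied to $Qf_k$, gives
\[
\sqrt{\lambda-\varepsilon_N}\le\limsup_k\|Bf_k\|\le\rho+Ce^{-c\ell}+\lambda^{-1}\big(\sqrt{C_\ell/N'}+\varepsilon_N\big).
\]
Let $N'\to\infty$, and then $\ell,N\to\infty$. We obtain $\lambda\le\rho^2$.

\subsection{Proof of Claim (ii)}

The set of $\omega$ for which $\rho$ lies in the spectrum of $\hat K(\omega)$ is closed and nonempty. At each of its points $\rho$ is an isolated eigenvalue of finite multiplicity, since $\rho>\rho^2$. By analyticity of the branches, each point of the set is either isolated or interior. The set is therefore finite or the whole circle.

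Suppose it is finite. We apply Lemma~\ref{lemBox} with $A=K$ and $A_T=K_T$. For hypothesis (a) we must show that $w_b$ is localized in both time directions. Time reversal gives a second Fourier representation, built from $E_{<n+1}-E_{<n}$, in which $K$ also has a holomorphic symbol. Call $w\in L_0^2$ \emph{localized} if its transform is $C^\infty$ in both representations. In that case
\begin{equation}\label{eqWannier}
\|(1-E_{\ge-r})w\|+\|(1-E_{<r})w\|=O(r^{-\infty}).
\end{equation}
Centered H\"older functions are localized, by $\psi$-mixing and approximation by cylinder functions. The class is preserved by smooth functions of $U$. It is also preserved by $\Theta(K)$ for $\Theta\in C_c^\infty(\R)$, as one sees by writing $\Theta(K)$ as a Fourier integral of $e^{itK}$.

The functions $\Delta_0h$, with $h$ a cylinder function, are H\"older by the mirror image of (G1), and are dense in $\cH$. Choose $\Theta$ so that, for $\omega$ near $\omega_b$, $\Theta(\hat K(\omega))$ is the projection onto the branches through $\omega_b$. Choose finitely many H\"older $h_i\in\cH$ whose projections form a basis of its range at $\omega_b$, and hence nearby. If the support of $\chi$ is small, then $w_b=\sum_ic_i(U)\Theta(K)h_i$ with smooth $c_i$. So $w_b$ is localized.

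For $a\in C_c^\infty(0,1)^{\mathcal B}$, the packet $\Psi_Ta$ involves only translates $U^nw_b$ with $\varepsilon T\le n\le(1-\varepsilon)T$. By \eqref{eqWannier}, Lemma~\ref{lemLoc}(a) and its mirror image,
\[
\langle\Psi_Ta,(K-K_T)\Psi_Ta\rangle=\|(B-B_{[0,T)})\Psi_Ta\|^2=O(T^{-\infty}).
\]
This is hypothesis (a). Hypothesis (b) follows from $K_T\le K$. Lemma~\ref{lemLoc}(a,b) gives
\[
\|(1-E_{\ge-r})K_T\|+\|E_{\ge T+r}K_T\|\le Ce^{-cr}\quad\text{on }L_0^2,
\]
and hypothesis (c) follows because $\phi_{j,T}=K_T\phi_{j,T}/\lambda_{j,T}$.

Lemma~\ref{lemBox} now gives the eigenvalues. The space $\ker(L-\Lambda)$ has an orthonormal basis of functions with a single nonzero component. Projecting their packets onto the span of the corresponding $\phi_{j,T}$, and orthonormalizing, changes them by $o(1)$. The remaining assertions follow from \eqref{eqPacket} and \eqref{eqPair}.

\subsection{Proof of Claim (iii)}

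Let $I$ be finite, and let $g$ be a bounded real function of $Y_I$. Put $a(x)=\E[g\xi\mid x]$ and $\bar a=\E[g\xi]$, with components indexed by $I$. We first show that
\begin{equation}\label{eqGrad}
\int|a-\bar a|^2d\mu\le C\beta\|g\|^2.
\end{equation}
Write $\xi=(\xi'+\xi'')/\sqrt2$ with independent standard Gaussians, and put $Y_i'=\sqrt{2\beta}F_i+\xi_i'$. By symmetry, $a=\sqrt2\,\E[\E[g\xi''\mid Y']\mid x]$. Bessel's inequality gives $|\E[g\xi''\mid Y']|^2\le\E[g^2\mid Y']$. So \eqref{eqGrad} follows from \eqref{eqGap} at parameter $2\beta$.

Let $h=Hg-\sqrt\beta\,\bF\bar a$. With the notation of the proof of Lemma~\ref{lemGap}(a),
\[
h(x^{(n)})-h(x)=\E[g\,(e_{v_n}-v_n\cdot\xi)\mid x]+v_n\cdot(a(x)-\bar a).
\]
The Gram matrix of the variables $e_{v_n}-v_n\cdot\xi$ has entries $e^{v_n\cdot v_{n'}}-1-v_n\cdot v_{n'}$, and so has norm $O(\beta^2)$. That of the $v_n$ has norm $O(\beta)$. Lemma~\ref{lemGap}(b) and \eqref{eqGrad} give $\Var h\le C\beta^2\|g\|^2$.

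Take $g=B_If$ with $f$ bounded, real and centered. Then $\|g\|^2\le C\beta\|f\|^2$, and $\xi_i=Y_i-\sqrt\beta F_i$ gives $\bar a_i=\sqrt\beta\,\mu(F_i(f-K_If))$. Thus
\[
K_If=\beta\,\bF1_I\bF^*(f-K_If)+O(\beta^{3/2})\|f\|.
\]
Use \eqref{eqGap} again and let $I\uparrow\Z$ to obtain the norm estimate.

The operator $\bF\bF^*$ also satisfies \eqref{eqBand}, since $\|\Delta_nF\|\le Ce^{-c|n|}$. Therefore
\[
\|\Delta_n(K-\beta\bF\bF^*)\Delta_0\|\le C\min(\beta^{3/2},e^{-c|n|})\le C\beta^{5/4}e^{-c|n|/6}.
\]
So $\hat K/\beta$ converges uniformly on a strip to the symbol of $\bF\bF^*$. That symbol has finite rank and the same nonzero eigenvalues as $\hat\Gamma$. If $s$ is not constant, neither is $\|\hat K(\omega)\|$ for small $\beta$. A simple peak persists by analytic perturbation theory and the symmetry $\omega\mapsto-\omega$. \qed

\section{Concluding remarks}\label{secConc}

In both regimes, the leading eigenfunctions are standing waves confined to the delay window. Their carrier frequency maximizes a band function, which is the power spectrum for wide kernels and the nonlinear quantity $\|\hat K(\omega)\|$ for narrow ones. Their coherence time is set by the window, even though the correlations of $F$ decay on a fixed time scale. In particular, long coherence of such an eigenfunction is not by itself evidence of a nearby Koopman eigenvalue or of a slowly decaying resonance.

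Several questions remain. For L63, Theorems~\ref{thmFixed} and~\ref{thmLimit} apply, but Theorem~\ref{thmBands} does not, since its proof uses local changes of an orbit that would shift the phase of a flow. Theorem~\ref{thmFixed}(i) covers the identity observable used in \cite{G}. We have not verified that this particular observable has a simple peak, or that the peak is the frequency near $8.2$ reported there. Variable bandwidths are not treated. All results concern operators defined by $\mu$, and we do not estimate how many samples are needed as $T$ grows.

\appendix
\section{Proof of Proposition~\ref{propL63}}\label{appL63}

Let $\varphi^t$ be the L63 flow. Norms of smooth functions are taken on an absorbing ball. We use the following results of Ara\'ujo, Melbourne and Varandas \cite[\S2]{AMV} and of Ara\'ujo and Melbourne \cite[Theorem~2.1 and \S4]{AM}, which rest on Tucker's theorem \cite{Tu}.

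The flow with its SRB measure is a factor, through $(y,z,u)\mapsto\varphi^u(y,z)$, of a suspension over a skew product on a piece of a $C^1$ cross-section, with $y\in[0,1]$. The fibers $y=\mathrm{const}$ are strong stable curves, contracted by the flow at a uniform exponential rate. The roof $\mathsf r$ depends only on $y$. The base map is expanding, with full branches, bounded distortion and bounded invariant density. Its inverse branches $h$ satisfy
\[
|(\mathsf r\circ h)'|\le C,\qquad\sum_he^{c\sup\mathsf r\circ h}\sup|h'|<\infty.
\]
The quotient semiflow $\bar\varphi^t$ on $\{0\le u<\mathsf r(y)\}$ satisfies
\begin{equation}\label{eqAM}
|\Cov(\tilde v,\tilde w\circ\bar\varphi^t)|\le Ce^{-ct}\|\tilde v\|_{\alpha,2}\|\tilde w\|_\infty.
\end{equation}
Here $\|\tilde v\|_{\alpha,2}$ is the sum of the $\alpha$-H\"older norms in $y$, uniformly in $u$, of $\tilde v$ and its first two derivatives along the semiflow.

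\paragraph{Multiple mixing.}
Fix $\ell\ge1$, and discard the branches on which $\sup\mathsf r>\ell$. The region above them has measure $O(e^{-c\ell})$. The derivative of the base map is at most $Ce^{C\mathsf r}$, because it is induced by the flow. So each remaining branch has length at least $ce^{-C\ell}$, and $|\mathsf r'|\le Ce^{C\ell}$ on it. Hence there is a smooth $0\le\zeta(y,u)\le1$, compactly supported in the interior of the regions above the remaining branches, with
\[
\|\zeta\|_{C^3}\le Ce^{C\ell},\qquad\|1-\zeta\|_1\le Ce^{-c\ell}.
\]

Let $v$ be $C^3$, and let $w$ be a product of at most $p$ components of $F$, each composed with the flow at a nonnegative time. The lifts of $v\circ\varphi^\ell$ and $w\circ\varphi^\ell$ vary along fibers by $O(e^{-c\ell}\|v\|_{C^1})$ and $O(e^{-c\ell})$. Let $\tilde v,\tilde w$ be their restrictions to a fixed value of $z$. Then $\|\zeta\tilde v\|_{\alpha,2}\le Ce^{C\ell}\|v\|_{C^3}$. Applying \eqref{eqAM} to $\zeta\tilde v$ bounds $|\Cov(v,w\circ\varphi^t)|$ by $C\|v\|_{C^3}(e^{C\ell-ct}+e^{-c\ell})$. Taking $\ell$ to be a small multiple of $t$, we get
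\begin{equation}\label{eqOne}
|\Cov(v,w\circ\varphi^t)|\le Ce^{-ct}\|v\|_{C^3}.
\end{equation}

Consider times $0=t_1\le\dots\le t_p$ and a large constant $N$. Let $l<p$ be the largest index with $t_l\le t_{l+1}/N$. Then $t_p\le N^pt_{l+1}$. Any product $v$ of factors at times up to $t_l$ has $\|v\|_{C^3}\le Ce^{Ct_l}$. For large $N$, \eqref{eqOne} shows that every subproduct factorizes across the $l$th gap with error $O(e^{-ct_{l+1}/2})$. A joint cumulant vanishes when its variables split into two independent groups. So the cumulant is exponentially small in $t_p$, which is (M).

\paragraph{Genericity.}
By \eqref{eqOne}, whose constant is linear in $\|w\|_{C^1}$ for a single factor, the map $F\mapsto\hat\Gamma$ is continuous into $C^2$. Since $\hat\Gamma(-\omega)=\overline{\hat\Gamma(\omega)}$, having a simple peak is an open condition.

For density, we may assume that $F$ is not constant on the attractor. Choose a maximizer $\omega_0$ of $s$ and a unit top eigenvector $\mathbf e$, real if $\omega_0\in\{0,\pi\}$. Choose a positive semidefinite matrix trigonometric polynomial $D$ with
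\[
D(-\omega)=\overline{D(\omega)},\qquad D(\omega_0)=\mathbf e\mathbf e^*,\qquad\|D(\omega)\|\le1-c\dist(\omega,\pm\omega_0)^2.
\]
One can take $D=g(\omega)\mathbf e\mathbf e^*+g(-\omega)\overline{\mathbf e\mathbf e^*}$, with a suitable scalar polynomial $g\ge0$ peaked at $\omega_0$. Filtering $F$ with $1+\varepsilon D$ adds $\varepsilon$ times a fixed finite combination of the $F_n$, with real matrix coefficients. This perturbation is $C^3$-small, since the flow is complete. It replaces $\hat\Gamma$ by $(1+\varepsilon D)\hat\Gamma(1+\varepsilon D)$, whose norm is at most $(1+\varepsilon\|D\|)^2s_*$. At $\omega_0$ the new matrix has the simple eigenvalue $(1+\varepsilon)^2s_*$. So the perturbed observable has a simple peak. \qed

\begin{thebibliography}{99}\small
\bibitem{AM} V. Ara\'ujo, I. Melbourne, Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor. Ann. Henri Poincar\'e 17 (2016); arXiv:1504.04316.
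\bibitem{AMV} V. Ara\'ujo, I. Melbourne, P. Varandas, Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps. Comm. Math. Phys. 340 (2015).
\bibitem{BCGS} T. Berry, J. R. Cressman, Z. Greguri\'c-Feren\v cek, T. Sauer, Time-scale separation from diffusion-mapped delay coordinates. SIAM J. Appl. Dyn. Syst. 12 (2013).
\bibitem{Bo} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Springer, 1975.
\bibitem{CH} R. Coifman, M. Hirn, Bi-stochastic kernels via asymmetric affinity functions. Appl. Comput. Harmon. Anal. 35 (2013).
\bibitem{CL} R. Coifman, S. Lafon, Diffusion maps. Appl. Comput. Harmon. Anal. 21 (2006).
\bibitem{CT} M. Colbrook, A. Townsend, Rigorous data-driven computation of spectral properties of Koopman operators for dynamical systems. Comm. Pure Appl. Math. 77 (2024).
\bibitem{DG} S. Das, D. Giannakis, Delay-coordinate maps and the spectra of Koopman operators. J. Stat. Phys. 175 (2019).
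\bibitem{DGS} S. Das, D. Giannakis, J. Slawinska, Reproducing kernel Hilbert space compactification of unitary evolution groups. Appl. Comput. Harmon. Anal. 54 (2021).
\bibitem{EK} N. El Karoui, The spectrum of kernel random matrices. Ann. Statist. 38 (2010).
\bibitem{Fu} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. Math. Systems Theory 1 (1967).
\bibitem{G} D. Giannakis, Delay-coordinate maps, coherence, and approximate spectra of evolution operators. Res. Math. Sci. 8 (2021); arXiv:2007.02195.
\bibitem{GM} D. Giannakis, A. J. Majda, Nonlinear Laplacian spectral analysis for time series with intermittency and low-frequency variability. Proc. Natl. Acad. Sci. USA 109 (2012).
\bibitem{Gl} E. Glasner, \emph{Ergodic Theory via Joinings}. Amer. Math. Soc., 2003.
\bibitem{KMS} M. Kac, W. Murdock, G. Szeg\H o, On the eigenvalues of certain Hermitian forms. J. Rational Mech. Anal. 2 (1953).
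\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer, 1976.
\bibitem{KO} B. Klartag, O. Ordentlich, The strong data processing inequality under the heat flow. IEEE Trans. Inform. Theory 71 (2025).
\bibitem{LST} Y. T. Lee, R. Shen, K. Tian, Structured logconcave sampling with a restricted Gaussian oracle. Proc. Conference on Learning Theory, 2021.
\bibitem{Mi} R. A. Minlos, Invariant subspaces of the stochastic Ising high temperature dynamics. Markov Process. Related Fields 2 (1996).
\bibitem{Pa} S. Parter, Extreme eigenvalues of Toeplitz forms and applications to elliptic difference equations. Trans. Amer. Math. Soc. 99 (1961).
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV}. Academic Press, 1978.
\bibitem{Ro} V. A. Rokhlin, Lectures on the entropy theory of measure-preserving transformations. Russian Math. Surveys 22 (1967).
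\bibitem{Tu} W. Tucker, A rigorous ODE solver and Smale's 14th problem. Found. Comput. Math. 2 (2002).
\bibitem{VG} R. Vautard, M. Ghil, Singular spectrum analysis in nonlinear dynamics, with applications to paleoclimatic time series. Physica D 35 (1989).
\bibitem{Wi} H. Witsenhausen, On sequences of pairs of dependent random variables. SIAM J. Appl. Math. 28 (1975).
\bibitem{Toe} \emph{On dominant eigenvectors of Toeplitz covariance matrices}. Preprint, arXiv:2612.41330.
\end{thebibliography}

\end{document}
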